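\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{{\rm ext}}

\begin{document}

\title[Pasteczka's conjecture]{Mabuchi solitons and the Hermite--Hadamard inequality: Pasteczka's conjecture and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasteczka conjectured that if a convex body in $\R^d$ and its boundary have the same centroid, then the mean of a convex function over the body is at most its mean over the boundary. Using a comparison between the Mabuchi and Ding functionals, we prove the conjecture for $d=2$. We also show that it fails for every $d\ge 3$. The planar result holds for every anisotropic perimeter whose Wulff shape satisfies Mabuchi's positivity condition. Consequently, on a toric Fano orbifold surface with a Mabuchi soliton, an arbitrary K\"ahler class contains a metric of constant scalar curvature exactly when its Futaki invariant vanishes.
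\end{abstract}

\maketitle

\section{Introduction}

The Hermite--Hadamard inequality bounds the mean of a convex function on an interval by the mean of its values at the two endpoints. Its extensions to convex bodies $P\subset \R^d$ have been much studied, see e.g.\ \cite{St}. The most literal one is
\begin{equation}\label{HH}
\frac{1}{|P|}\int_P f \;\le\; \frac{1}{|\partial P|}\int_{\partial P} f \qquad \text{for all continuous convex } f .
\end{equation}
Applied to affine functions, \eqref{HH} forces $P$ and $\partial P$ to have the same centroid. Pasteczka \cite{Pa} conjectured that this condition is also sufficient, and verified it for parallelotopes, balls, and polytopes circumscribed about a ball. Kravitz--Lee \cite{KL} proved it when some point lies within distance $(d+1)|P|/|\partial P|$ of every hyperplane tangent to $P$. To our knowledge, the general case was open in every dimension $d\ge2$. We settle it as follows.

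\begin{thm}\label{main}
If a planar convex body and its boundary have the same centroid, then \eqref{HH} holds, with equality only for affine $f$. For every $d\ge 3$, there is a centrally symmetric polytope in $\R^d$ for which \eqref{HH} fails.
\end{thm}

The same inequality, with a different measure on $\partial P$, governs the existence of constant scalar curvature K\"ahler (cscK) metrics on toric varieties. There $P$ is the momentum polytope of a K\"ahler class, the centroid condition is the vanishing of the Futaki invariant, and \eqref{HH} is K-semistability \cite{Do02}. Wang--Zhu \cite{WZhu} showed that the Futaki invariant is the only obstruction in the anticanonical class of a toric Fano manifold. By Donaldson \cite{Do02}, this fails for general K\"ahler classes on toric surfaces. Positive results for other classes include those of Zhou--Zhu \cite{ZZ}, whose criterion is the toric counterpart of the one in \cite{KL}, of Wang--Zhou \cite{WZhou} on surfaces with at most six fixed points, and of LeBrun \cite{LeB} on an explicit neighbourhood of $c_1$ for toric del Pezzo surfaces.

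Our starting point is the work of Apostolov--Lahdili--Nitta \cite{ALN} on the anticanonical class of an $n$-dimensional Fano manifold. Building on observations of Mabuchi and Nakamura, they write the Mabuchi functional as a Ding functional with weight $v=(n+1)-\frac12\ell_\ext$, plus a term that is bounded below and has zero slope on special test configurations. Here $\ell_\ext$ is the extremal affine function. When $v>0$, the fourth order problem is thus controlled by the Ding problem. We show that for toric surfaces the same condition $v>0$ controls the cscK problem in \emph{every} K\"ahler class.

To state this, let $Z\subset\R^2$ be a convex body with the origin in its interior, and let $H_Z(\nu)=\max_{z\in Z}\langle z,\nu\rangle$. The boundary of a convex body $P\subset \R^2$, with outer unit normal $\nu$, carries the measure $d\sigma_Z=H_Z(\nu)\,ds$. We say that $P$ is \emph{$Z$-balanced} if $\sigma_Z$ has the same centroid as $P$.

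\begin{defn}
A \emph{Mabuchi weight} on $Z$ is a continuous concave function $v>0$ on $Z$ with $\int_Z z\,v(z)\,dz=0$.
\end{defn}

For instance, $v=1$ is a Mabuchi weight if the centroid of $Z$ is the origin. This covers the disc, for which $\sigma_Z$ is arc length, and arc length for any other norm.

\begin{thm}\label{planar}
Suppose that $Z$ has a Mabuchi weight and that $P$ is $Z$-balanced, with centroid $b$. Put $c=\sigma_Z(\partial P)/|P|$. Then there is $\delta>0$ such that, for every continuous convex function $f$ on $P$,
\[
\int_{\partial P} f\,d\sigma_Z-c\int_P f\;\ge\;\delta\int_P\big(f-f(b)\big).
\]
\end{thm}

By Jensen's inequality, the right hand side is positive unless $f$ is affine. The positivity of $v$ cannot be dropped, see Proposition~\ref{sharp}. Taking for $Z$ the canonical polygon of an orbifold, we obtain

\begin{cor}\label{cscK}
Let $X$ be a toric Fano orbifold of complex dimension $2$ whose anticanonical class satisfies Mabuchi's condition $\max\ell_\ext<6$. This holds if $X$ admits a K\"ahler--Einstein metric or a Mabuchi soliton. Then a K\"ahler class on $X$ contains a cscK metric if and only if its Futaki invariant vanishes.
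\end{cor}

There is no restriction on the class, the orbifold groups or the second Betti number.

The comparison of \cite{ALN} enters twice. Applied to $P$ itself, it gives a positive functional against which we measure the failure of the inequality. Applied to $Z$, it gives the weight $v$, with which we exclude the worst test function. The reduction to test functions with a single crease is due to Donaldson \cite{Do02}. Bounding a perimeter from below by vector fields with values in $Z$ is the usual calibration method for isoperimetric and Cheeger problems.

\section{Preliminaries}

\subsection{Convex bodies: notation and normalization}
Convex bodies are compact with non-empty interior, and integrals without a named measure are Lebesgue integrals. If an invertible affine map is applied to $P$ and its linear part to $Z$, then $\sigma_Z$ and the area are multiplied by the same constant. The statement of Theorem~\ref{planar} is therefore independent of the affine coordinates. We use two classical facts.

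\smallskip
\noindent\emph{Minkowski's inequality} \cite[\S34]{BF}. If $K\subset\R^d$ is a convex body with centroid $b$, then $-(K-b)\subset d(K-b)$. Equivalently, the distance from $b$ to a supporting hyperplane is at least $1/(d+1)$ times the width of $K$ in that direction. Equality holds only if $K$ is a cone with base in that hyperplane.

\smallskip
\noindent\emph{Majorization} \cite{HLP}. For a compactly supported probability measure $\lambda$ on $\R$ with mean zero and quantile function $q_\lambda$, put $I_\lambda(s)=-\int_0^s q_\lambda$. If $I_\lambda\le I_{\lambda'}$ on $[0,1]$, then $\int\zeta\,d\lambda\ge\int\zeta\,d\lambda'$ for every continuous concave function $\zeta$ on an interval containing both supports.

\subsection{The Mabuchi and Ding slopes}
On $\partial Z$ itself, $d\sigma_Z=\langle z,\nu\rangle\,ds$. The divergence theorem gives, for Lipschitz $f$,
\begin{equation}\label{Euler}
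\int_{\partial Z}f\,d\sigma_Z=\int_Z\big(2f+\langle z,\nabla f\rangle\big).
\end{equation}
Hence, for any $v$ with $\int_Zv=|Z|$,
\begin{equation}\label{MD}
\int_{\partial Z}f\,d\sigma_Z-\int_Z(3-v)f=\int_Z\big(f-f(0)\big)v+\int_Z\big(\langle z,\nabla f\rangle-f+f(0)\big).
\end{equation}
This is the toric form of the comparison in \cite{ALN}, see also \cite{ZZ,Yao}. The left hand side is the slope of the Mabuchi functional, and the first term on the right is the slope of the Ding functional. The last term is non-negative for convex $f$ and zero for affine $f$.

Now let $P$ be $Z$-balanced, with $b$ and $c$ as in Theorem~\ref{planar}. We write $d\sigma_P=\langle x-b,\nu\rangle\,ds$ on $\partial P$, and set
\[
\cL_Z(f)=\int_{\partial P}f\,d\sigma_Z-c\int_Pf,\qquad
\cL_P(f)=\int_{\partial P}f\,d\sigma_P-2\int_Pf .
\]
Both functionals vanish on affine functions. Applying \eqref{MD} to $P-b$ with $v=1$, we get
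\begin{equation}\label{Ding}
\cL_P(f)\ge\int_P\big(f-f(b)\big)\qquad\text{for continuous convex }f .
\end{equation}

\subsection{Simple test functions}
For an affine function $h$, let $h_+=\max(h,0)$. We call $h$ \emph{proper} if it takes both signs on $P$. Its \emph{cap} is then $C=P\cap\{h>0\}$, and its \emph{chord} is $P\cap\{h=0\}$. We put
\[
r_Z(h)=\frac{\int_{\partial P}h_+\,d\sigma_Z}{\int_Ph_+},\qquad
r_P(h)=\frac{\int_{\partial P}h_+\,d\sigma_P}{\int_Ph_+}.
\]
Suppose that $Z$ contains the disc of radius $\rho$ about the origin. If $|\nabla h|=1$, the vector field $\rho\,h_+\nabla h/\max_Ph$ takes values in $Z$. Multiplying it by $h_+$ and applying the divergence theorem gives
\begin{equation}\label{thin}
r_Z(h)\ge 2\rho/\max\nolimits_Ph .
\end{equation}

The next lemma is a version of Donaldson's reduction \cite[\S5.3]{Do02} for arbitrary convex bodies.

\begin{lemma}\label{creases}
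Let $\mu$ be a finite positive measure on $\partial P$ and let $c'\ge0$. Suppose that $\cL(f)=\int f\,d\mu-c'\int_Pf$ vanishes on affine functions, and that $\cL(h_+)\ge0$ for all affine $h$. Then $\cL(f)\ge0$ for every continuous convex $f$.
\end{lemma}

\begin{proof}
Replacing $f$ by $f(b+\lambda(x-b))$ with $\lambda\uparrow1$, we may assume that $f$ is convex on a neighbourhood of $P$. Take convex polygons $Q_k\supset P$ converging to $P$. Take finite sets $V_k\subset\partial Q_k$ that contain the vertices and whose mesh tends to zero. Let $f_k$ be the largest convex function on $Q_k$ with $f_k\le f$ on $V_k$. Then $f_k\ge f$.

The function $f_k$ is affine on the cells of a polygonal subdivision with vertices in $V_k$. The interior edges of this subdivision are therefore non-crossing chords of $Q_k$. Subtracting the jump of the gradient across each of them shows that $f_k$ is an affine function plus a sum of functions $h_+$. Thus $c'\int_Pf\le c'\int_Pf_k\le\int f_k\,d\mu$.

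A point of $\partial P$ can be written as $(1-\tau)x'+\tau b$, where $x'\in\partial Q_k$ lies between consecutive points of $V_k$ and $\tau\to0$ uniformly. Convexity then gives $f_k\le f+o(1)$ uniformly on $\partial P$. The claim follows.
\end{proof}

\section{Mabuchi weights and caps in a strip}\label{s:strip}

In this section $Z$ has a Mabuchi weight $v$. Let $[-a_-,a_+]$ be the range of the coordinate $z_2$ on $Z$, and put $W=a_-+a_+$. The right boundary
\[
\zeta(t)=\max\{z_1:(z_1,t)\in Z\},\qquad t\in[-a_-,a_+],
\]
is continuous and concave. The convex body $K=\{(z,s):z\in Z,\ 0\le s\le v(z)\}\subset\R^3$ has its centroid above the origin. By Minkowski's inequality,
\[
a_\pm\ge W/4,\qquad\text{so that}\qquad \eta:=\frac{a_--a_+}{2W}\in\Big[-\frac14,\frac14\Big].
\]
Define a probability measure of mean zero on $[-a_-,a_+]$ by
\[
\gamma=\frac13\Big(\frac{a_+}{W}\,\delta_{-a_-}+\frac{a_-}{W}\,\delta_{a_+}\Big)+\frac23\,\upsilon,
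\]
where $\upsilon$ is the uniform probability measure on $[-W/4,W/4]$.

\begin{lemma}\label{gamma}
We have $\int\zeta\,d\gamma>0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the law of $z_2$ under the uniform probability measure on $K$. Let $l$ be the affine function that agrees with $\zeta$ at $-a_-$ and $a_+$.

For $-a_-<t<a_+$, the range of $z_1$ on the planar body $K\cap\{z_2=t\}$ contains $[l(t),\zeta(t)]$. Since $v>0$, this body is not a triangle with base on $\{z_1=\zeta(t)\}$. By Minkowski's inequality, the mean of $z_1$ over it is less than $\frac23\zeta(t)+\frac13l(t)$. Integrating against $\lambda$, which has mean zero, we get
\[
0<\frac23\int\zeta\,d\lambda+\frac13\,l(0).
\]

It remains to show that $\int\zeta\,d\lambda\le\int\zeta\,d\upsilon$. For $0<s<1$, cut $K$ by the plane $z_2=q_\lambda(s)$, and let $m_-<m_+$ be the means of $z_2$ over the two parts. Minkowski's inequality for each part gives $m_+-m_-\ge W/4$. As $sm_-+(1-s)m_+=0$,
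\[
I_\lambda(s)=-sm_-=s(1-s)(m_+-m_-)\ge s(1-s)W/4=I_\upsilon(s).
\]
We conclude by majorization.
\end{proof}

Let $\eps$ be the solution of $\eta=\eps/(3-\eps^2)$ with $|\eps|\le\sqrt7-2$, and put
\[
\theta=1-2\eps\eta=\frac{3(1-\eps^2)}{3-\eps^2}.
\]
Then $5/2\le3-\eps^2\le3$ and $2/3\le\theta\le1$. For $u\in[-1,1]$, define
\[
\psi(u)=1+\eps u>0,\qquad
N(u)=\frac{\theta W}{2}\cdot\frac{u+\frac{\eps}{2}(u^2-\frac13)}{1+\eps u}.
\]
Direct computation gives
\begin{equation}\label{profile}
N'>0,\qquad N(\pm1)=\pm a_\pm,\qquad (\psi N)'=\frac{\theta W}{2}\,\psi,\qquad\int_{-1}^1\psi N\,du=0 .
\end{equation}
Integrating $(\psi^2N)'=\frac{\theta W}2\psi^2+\eps\psi N$, we also find
\begin{equation}\label{Rayleigh}
a_-\psi(-1)^2+a_+\psi(1)^2=\theta W\cdot\frac12\int_{-1}^1\psi^2\,du .
\end{equation}

\begin{lemma}\label{flux}
We have $\int_{-1}^1\zeta(N(u))\,\psi(u)\,du>0$.
\end{lemma}

\begin{proof}
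Let $\pi$ be the image under $N$ of the probability measure $\frac12\psi\,du$. It has mean zero. By Lemma~\ref{gamma} and majorization, it suffices to prove $I_\pi\le I_\gamma$. By homogeneity we may take $W=1$.

Write $s=\frac12+\tau$. If $|\tau+\eta/3|\ge1/3$, then $I_\gamma(s)=\min(a_-s,a_+(1-s))$. This is the largest possible value for a measure of mean zero on $[-a_-,a_+]$, so there is nothing to prove. For $|\tau+\eta/3|\le1/3$, integration of the quantile function gives
\[
8I_\gamma(s)=1-\tfrac83\eta^2-3(\tau+\eta/3)^2=1-3\tau^2-2\tau\eta-3\eta^2 .
\]
Define $u$ by $s=\frac12\int_{-1}^u\psi$, and put $w=1-u^2$ and $k=(3-\eps^2)w$, so that $\eps w=\eta k$. Then
\[
\tau=\frac u2-\frac{\eps w}{4},\qquad 8I_\pi(s)=\theta w\Big(1+\frac{\eps u}{3}\Big).
\]
Expanding, we obtain
\begin{equation}\label{gap}
8(I_\gamma-I_\pi)(s)=\frac{u^2}{4}+u\eta\,(jk-1)+\eta^2B(k),
\end{equation}
where
\[
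j=\frac34-\frac\theta3\in\Big[\frac5{12},\frac{19}{36}\Big],\qquad B(k)=\frac52k-3-\frac3{16}k^2 .
\]

The quantity $\tau+\eta/3=u/2-\eta(k/4-1/3)$ is increasing in $u$. At $u=\pm1/\sqrt2$ we have $5/4\le k\le3/2$, so it differs from $\pm1/(2\sqrt2)$ by at most $1/96$, and has absolute value greater than $1/3$. In our range we therefore have $u^2\le1/2$ and $5/4\le k\le3$. Note that $B$ is increasing on $[5/4,3]$.

If $k\ge8/5$, then $|jk-1|\le7/12$ and $B(k)\ge13/25>(7/12)^2$. Completing the square in $u$ shows that \eqref{gap} is non-negative.

If $k<8/5$, then $w<16/25$, so $|u|>3/5$. Moreover $|jk-1|\le1/2$ and $B(k)\ge-1/5$. As $|\eta|\le1/4$, the expression \eqref{gap} is at least
\[
\frac{u^2}4-\frac{|u|}8-\frac1{80}\ge\frac9{100}-\frac3{40}-\frac1{80}>0 .\qedhere
\]
\end{proof}

\begin{rem}
If $Z=-Z$, then $\eps=0$ and Lemma~\ref{flux} reduces to $\int\zeta(t)\,dt=|Z|/2>0$. The two proofs above are thus not needed for Theorem~\ref{main}.
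\end{rem}

We can now bound $r_Z$ from below for caps that lie in a strip.

\begin{prop}\label{strip}
Suppose that $h(x,y)=x$ is proper, with chord $\{0\}\times[0,1]$, and that its cap $C$ lies in $\{0\le y\le1\}$. Then $r_Z(h)>\theta W$.
\end{prop}

\begin{proof}
Consider the proper affine functions with gradient of unit length whose caps are contained in $C$. By \eqref{thin} and compactness, $r_Z$ attains its minimum over this family at some $h'$, with cap $C'$.

The coordinate $y$ is monotone along the arc $\partial P\cap C$, and $\overline{C'}$ is the convex hull of a closed subarc. Hence the chord of $h'$ lies on a line $x=x_0+my$, its endpoints have heights $y_0<y_1$ with $e:=y_1-y_0\le1$, and $C'$ lies to its right in the strip $\{y_0\le y\le y_1\}$. We regard $\psi$ and $N$ as functions of $y$ through $u=(2y-y_0-y_1)/e$.

Since $\psi>0$ along the chord, the cap of $h'-t\psi$ is contained in $C'$ for small $t>0$. So $\int_{\partial P}(h'-t\psi)_+d\sigma_Z-r_Z(h')\int_P(h'-t\psi)_+$ is non-negative for such $t$, and it vanishes at $t=0$. Differentiating at $t=0$ gives
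\begin{equation}\label{first}
\int_{\partial P\cap C'}\psi\,d\sigma_Z\le r_Z(h')\int_{C'}\psi .
\end{equation}

The vector field $Y=(\zeta(N),N)$ takes values in $Z$, so $\langle Y,\nu\rangle\le H_Z(\nu)$. Its first component is continuous and independent of $x$. By \eqref{profile}, $\operatorname{div}(\psi Y)=\theta W\psi/e$. The divergence theorem on $C'$ gives
\[
\int_{\partial P\cap C'}\psi\,d\sigma_Z\ge\frac{\theta W}{e}\int_{C'}\psi+\int_{y_0}^{y_1}\psi\,\big(\zeta(N)-mN\big)\,dy .
\]
The last integral is positive, by \eqref{profile} and Lemma~\ref{flux}. Comparing with \eqref{first}, we get $r_Z(h)\ge r_Z(h')>\theta W/e\ge\theta W$.
\end{proof}

\section{Proof of main results}

\subsection{Two estimates for a narrowing cap}\label{s:narrow}
Let $h$ be proper. Choose affine coordinates in which $h=x$ and the chord is $\{0\}\times[0,1]$. Write $P=\{y_-(x)\le y\le y_+(x)\}$, and let $s_\pm$ be the right derivatives of $y_\pm$ at $0$. We say that $h$ is \emph{narrowing} if $s_-\ge s_+$. Since $y_+-y_-$ is concave, at least one of $h$ and $-h$ is narrowing.

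Assume that $h$ is narrowing, with cap $C$. As $x\downarrow0$, the densities of $\sigma_Z$ with respect to $dx$ on the lower and upper arcs of $\partial P$ tend to
\[
\alpha_-=H_Z(s_-,-1),\qquad\alpha_+=H_Z(-s_+,1).
\]
The corresponding limits for $\sigma_P$ are $\beta_\pm=l_\pm(b)$, where
\[
l_-=y-s_-x,\qquad l_+=1+s_+x-y .
\]
The functions $l_\pm$ are non-negative on $P$, and $l_-+l_+=1-\Delta x$ with $\Delta=s_--s_+\ge0$. For a positive affine function $\phi$ on $[0,1]$, put
\[
R_Z(\phi)=\frac{\alpha_-\phi(0)^2+\alpha_+\phi(1)^2}{\int_0^1\phi^2},\qquad
R_P(\phi)=\frac{\beta_-\phi(0)^2+\beta_+\phi(1)^2}{\int_0^1\phi^2}.
\]
Recall that $\int_0^1\phi^2=\frac13\big(\phi(0)^2+\phi(0)\phi(1)+\phi(1)^2\big)$.

\begin{lemma}\label{Ppart}
We have $r_P(h)\ge R_P(\phi)$ for every $\phi$.
\end{lemma}

\begin{proof}
Let $x_b$ and $x_C>0$ be the first coordinates of the centroids of $P$ and $C$. By \eqref{Euler} for $P-b$, we have $\int_{\partial P}h_+\,d\sigma_P=\int_C(3x-x_b)$, that is,
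\[
r_P(h)=3-x_b/x_C .
\]

Suppose that $x_b\le0$. We claim that $\Delta x_C\le1/3$, for which we may assume $\Delta>0$. The function $1-\Delta x-(y_+-y_-)$ is convex, non-negative and zero at $x=0$, hence non-decreasing for $x\ge0$. So the length of the vertical slices of $C$ is $1-\Delta x$ times a non-increasing function on $[0,1/\Delta)$. It follows that $x_C$ is at most the mean $1/(3\Delta)$ of the density $1-\Delta x$ on that interval, as claimed. Therefore
\[
r_P(h)\ge3(1-\Delta x_b)=3(\beta_-+\beta_+)\ge R_P(\phi).
\]

Suppose that $x_b>0$. As $x_b\le x_C$, we have $r_P(h)\ge2$. Let $p_\pm$ be the endpoint of the chord at which $l_\pm$ vanishes. By Minkowski's inequality, the point $b+\frac12(b-p_\pm)$ lies in $P$. Its first coordinate is positive, so $l_\pm\le1$ there. This says that $\frac32\beta_\pm\le1$. Hence $R_P(\phi)\le2$.
\end{proof}

\begin{lemma}\label{Zpart}
If $Z$ has a Mabuchi weight, then $r_Z(h)>R_Z(\phi)$ for some $\phi$.
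\end{lemma}

\begin{proof}
Choose $z^\pm\in Z$ with $\alpha_-=s_-z_1^--z_2^-$ and $\alpha_+=-s_+z_1^++z_2^+$.

Suppose first that $z_1^-\ge0$ and $z_1^+\ge0$. For $x>0$ we have $y_-'\ge s_-$ and $y_+'\le s_+$. Testing the support function on $z^\pm$ gives
\[
H_Z(y_-',-1)\ge\alpha_-,\qquad H_Z(-y_+',1)\ge\alpha_+ .
\]
With $\Lambda=\max_Px$, it follows that $\int_{\partial P}h_+\,d\sigma_Z\ge(\alpha_-+\alpha_+)\Lambda^2/2$. This inequality is strict if $P$ has a vertical side at $x=\Lambda$. Since $y_+-y_-\le1$ on $[0,\Lambda]$, we also have $\int_Ph_+\le\Lambda^2/2$, strictly if there is no such side. Thus $r_Z(h)>\alpha_-+\alpha_+=R_Z(1)$.

Otherwise, after the reflection $y\mapsto1-y$ if necessary, we have $z_1^-<0$. The shear $y\mapsto y-s_+x$ preserves $h$, the chord, $z_1^-$ and $\alpha_\pm$, and reduces us to $s_+=0\le s_-$. Then $C\subset\{0\le y\le1\}$. In the notation of Section~\ref{s:strip},
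\[
a_+=\alpha_+,\qquad a_-\ge-z_2^-\ge s_-z_1^--z_2^-=\alpha_- .
\]
Take $\phi(y)=\psi(2y-1)$. Proposition~\ref{strip} and \eqref{Rayleigh} give $r_Z(h)>\theta W\ge R_Z(\phi)$.
\end{proof}

\subsection{The planar inequality}

\begin{proof}[Proof of Theorem~\ref{planar}]
Fix $0<\delta_0\le c/2$ with $\delta_0\sigma_P\le\frac12\sigma_Z$. Let $\cK$ be the compact set of affine functions $h$ with
\[
|\nabla h|=1,\qquad\max\nolimits_Ph\ge\rho/c,\qquad\max\nolimits_P(-h)\ge\rho/c .
\]
Both $\cL_Z$ and $\cL_P$ take the same value on $h_+$ and on $(-h)_+$, and they vanish on $h_+$ if $h$ is not proper. By \eqref{thin} and \eqref{Ding}, every $h\notin\cK$ with $|\nabla h|=1$ therefore satisfies
\begin{equation}\label{outside}
\cL_Z(h_+)\ge\delta_0\cL_P(h_+)\ge0 .
\end{equation}

We claim that $\cL_Z(h_+)>0$ on $\cK$. Suppose not. By \eqref{Ding}, $\cL_P(h_+)>0$ on $\cK$, so the continuous function $-\cL_Z(h_+)/\cL_P(h_+)$ attains a maximum $t\ge0$ at some $h\in\cK$. By \eqref{outside}, the functional $\cL=\cL_Z+t\cL_P$ is then non-negative on $h'_+$ for every affine $h'$, and $\cL(h_+)=0$. The last equality reads
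\begin{equation}\label{value}
r_Z(h)+t\,r_P(h)=c+2t .
\end{equation}

Replacing $h$ by $-h$ if necessary, we may assume that $h$ is narrowing. We use the coordinates of \S\ref{s:narrow}. Let $\phi(y)$ be affine and positive on $[0,1]$. For small $\tau>0$, we have on $P$
\[
(x-\tau\phi)_+=x_+-\tau\phi\,\mathbf 1_C+(\tau\phi-x)_+\mathbf 1_C .
\]
The function $\tau\mapsto\cL((x-\tau\phi)_+)$ is differentiable at its minimum $\tau=0$, so $\cL(\phi\mathbf 1_C)=0$. Hence
\begin{align*}
0&\le\cL\big((\tau\phi-x)_+\mathbf 1_C\big)\\
&=\frac{\tau^2}{2}\Big((\alpha_-+t\beta_-)\phi(0)^2+(\alpha_++t\beta_+)\phi(1)^2-(c+2t)\int_0^1\phi^2\Big)+o(\tau^2).
\end{align*}
Together with \eqref{value}, this gives
\[
r_Z(h)+t\,r_P(h)\le R_Z(\phi)+t\,R_P(\phi)\qquad\text{for every }\phi ,
\]
contradicting Lemmas~\ref{Ppart} and~\ref{Zpart}. The claim is proved.

By compactness of $\cK$ and \eqref{outside}, there is $0<\delta\le\delta_0$ such that $(\cL_Z-\delta\cL_P)(h_+)\ge0$ for all affine $h$. We apply Lemma~\ref{creases} with $\mu=\sigma_Z-\delta\sigma_P$ and $c'=c-2\delta$. It shows that $\cL_Z\ge\delta\cL_P$ on all continuous convex functions, and \eqref{Ding} concludes the proof.
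\end{proof}

Taking for $Z$ the unit disc, with $v=1$, we obtain the first assertion of Theorem~\ref{main}.

\subsection{Toric orbifold surfaces}

\begin{proof}[Proof of Corollary~\ref{cscK}]
Let $\nu_1,\dots,\nu_N$ be the labelled inward normals of $X$, see \cite{LT,Ab}. A K\"ahler class corresponds to a polygon $P$ with these normals. Its boundary carries the measure $d\sigma$ equal to $ds/|\nu_i|$ on the $i$-th edge.

The anticanonical class corresponds to $Z=\{z:\langle\nu_i,z\rangle\ge-1\text{ for all }i\}$. Since $X$ is Fano, each of these inequalities defines an edge. Thus $H_Z(-\nu_i)=1$, and $\sigma=\sigma_Z$ for every $P$.

The function $\ell_\ext$ on $Z$ is determined by $2\int_{\partial Z}f\,d\sigma=\int_Zf\ell_\ext$ for all affine $f$. By \eqref{Euler}, the function $v=3-\frac12\ell_\ext$ satisfies $\int_Zz\,v=0$. It is positive by hypothesis, so it is a Mabuchi weight. The hypothesis is Mabuchi's necessary condition for a Mabuchi soliton \cite{Ma,ALN}, and $v=1$ in the K\"ahler--Einstein case.

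The Futaki invariant of a cscK class vanishes. Conversely, if it vanishes, then $P$ is $Z$-balanced, and by Theorem~\ref{planar} we have $\cL_Z(f)>0$ for every non-affine continuous convex $f$. Donaldson's theorem \cite[Theorem~1]{Do09}, see also \cite[\S5]{Do02}, applies to any polygon with positive constant densities on its edges. It states that this positivity yields a solution of Abreu's constant scalar curvature equation with Guillemin boundary conditions. Such a solution defines a cscK metric on $X$ in the given class \cite{Ab}.
\end{proof}

\subsection{Counterexamples}
We first complete the proof of Theorem~\ref{main}. The example exploits the familiar fact that trimming the corners of a square decreases its ratio of perimeter to area, see e.g.\ \cite{KLR}.

\begin{prop}\label{higher}
For every $d\ge3$, the inequality \eqref{HH} fails for $f=|x_1|$ on some centrally symmetric polytope in $\R^d$.
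\end{prop}

\begin{proof}
In $\R^3$, consider
\[
P_\Lambda=\Big\{|x_1|\le\Lambda,\ \ |x_2|\le1,\ \ |x_3|\le1,\ \ |x_2|+|x_3|\le2-\frac{|x_1|}{4\Lambda}\Big\}.
\]
Its section at $|x_1|=t\Lambda$ has area $4-t^2/8$ and perimeter $8-(2-\sqrt2)t$. The mean of $|x_1|/\Lambda$ over $P_\Lambda$ is
\[
\frac{2-1/32}{4-1/24}=\frac{189}{380}>0.497 .
\]
The two end faces have bounded area, and the slopes of the lateral faces along the $x_1$-axis are $O(1/\Lambda)$. As $\Lambda\to\infty$, the mean of $|x_1|/\Lambda$ over $\partial P_\Lambda$ therefore tends to
\[
\frac{4-(2-\sqrt2)/3}{8-(2-\sqrt2)/2}<0.494 .
\]
So \eqref{HH} fails for large $\Lambda$.

For $d>3$, take $P_\Lambda\times[-1,1]^{d-3}$. The mean of $|x_1|$ over this body is its mean over $P_\Lambda$. Its mean over the boundary is a convex combination, with positive coefficients, of its means over $P_\Lambda$ and over $\partial P_\Lambda$. Hence \eqref{HH} fails again.
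\end{proof}

Finally, we show that Mabuchi's threshold is the right one in Theorem~\ref{planar}. For $M>1$, let $Z_M$ be the triangle with vertices $(1,0)$ and $(1-M,\pm1)$. The affine function $v$ of mean $1$ on $Z_M$ with $\int zv=0$ takes the values $3(3-4/M)$ at $(1,0)$ and $3(2/M-1)$ at the other two vertices. Thus Theorem~\ref{planar} applies for $4/3<M<2$, and $\min v$ changes sign at $M=2$.

\begin{prop}\label{sharp}
For every $M>2$, there are a $Z_M$-balanced polygon $P$ and a convex function $f$ with $\cL_{Z_M}(f)<0$.
\end{prop}

\begin{proof}
Let $P=\{-\Lambda\le x\le M,\ |y|\le g(x)\}$, where $g=1-x/M$ on $[0,M]$ and $g=1-\kappa x/\Lambda^2$ on $[-\Lambda,0]$. Here $\Lambda$ is large and $\kappa$ lies in a fixed compact subset of $(0,\infty)$.

Let $\mu$ be the image of the signed measure $\sigma_{Z_M}-\mathbf 1_P\,dx\,dy$ under the projection to the $x$-axis. We have $H_{Z_M}(\nu)=\max(\nu_1,(1-M)\nu_1+|\nu_2|)$. So $\mu$ consists of an atom of mass $2(M-1)+O(\Lambda^{-1})$ at $-\Lambda$, the density $2\kappa x/\Lambda^2+O(\Lambda^{-2})$ on $(-\Lambda,0)$, and a fixed signed measure of mass $2-M$ on $[0,M]$.

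By symmetry, $P$ is balanced if and only if $\int(x-x_b)\,d\mu=0$. Since $x_b=-\Lambda/2+O(1)$,
\[
\int(x-x_b)\,d\mu=\Lambda\Big(\frac\kappa6-\frac{3M-4}{2}\Big)+O(1).
\]
By the intermediate value theorem, $P$ is balanced for some $\kappa=9M-12+o(1)$. The total mass of $\mu$ is bounded, so $c=1+O(\Lambda^{-1})$. For $f=(x+\sqrt\Lambda)_+$ we obtain
\[
\cL_{Z_M}(f)=(2-M)\sqrt\Lambda+O(1),
\]
which is negative for large $\Lambda$.
\end{proof}

\end{document}
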